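\documentclass[reprint,amsmath,amssymb,pra]{revtex4-2}
\usepackage{amsthm,booktabs,hyperref}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\bra}[1]{\langle#1\rvert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Segment errors add: the optimal heralded fidelity of hyperentangled repeater chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hyperentanglement repeater DAHR purifies each segment of a chain by consuming a second degree of freedom (DOF) of one photon pair, and then swaps. Its end-to-end fidelity is known in closed form, but its distance from the best possible protocol is not. In this work, we bound the optimum over all heralded protocols built from local operations and classical communication, for arbitrary segment states in any finite dimension. Let $\eps_i$ be the least infidelity that can be heralded on segment $i$ alone, and let $s=\sum_i\eps_i$. We prove that the least end-to-end infidelity lies between $s/(1+4s)$ and $s$. It is also at least $s-2\sum_{i<j}\eps_i\eps_j-O(s^3)$, with a universal remainder, and the coefficient $2$ is best possible. Swapping several DOFs jointly, deferring purification or nesting it therefore brings no first-order gain in fidelity. For bit-flip noise we obtain the exact optimum and the exact photon requirement for every chain length and number of DOFs. For Werner noise in two DOFs we identify a protocol that is optimal to first order, and to second order whenever its parity check improves on both DOFs. At the published DAHR operating point with noisy operations, it raises the eight-segment fidelity from $0.457$ to $0.515$ while using one photon pair per segment instead of $1.17$.
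\end{abstract}

\maketitle

\section{Introduction}

A quantum repeater builds a long entangled link from short ones by swapping, and counters the accumulated noise by purification~\cite{bbpssw,dejmps}. The Briegel--D\"ur--Cirac--Zoller (BDCZ) scheme~\cite{bdcz} is the standard way of combining the two. Hyperentanglement reduces the photon cost of purification, because one DOF of a photon pair can be spent to improve another~\cite{li,sheng,hu}. Kumar, Joshi and Cicconetti~\cite{kjc} placed one such round in every segment of a BDCZ chain. For the resulting protocol, DAHR, they derived the end-to-end fidelity and a lower bound on the cost of matching it by recurrence purification.

Both results concern fixed protocols. A node that holds several DOFs has many other options. It can swap them all and leave purification to the end nodes, a variant left open in Ref.~\cite{kjc}. It can also project its DOFs onto an arbitrary entangled state. Since unfavourable outcomes may be discarded, one might hope that errors in neighbouring segments can be made to cancel.

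Existing results do not settle this question. Product bounds on concurrence~\cite{gour,konrad} apply to qubit links. Capacity bounds~\cite{pirandola} are set by the worst segment and do not describe how errors accumulate. Masajada, Philip and Streltsov~\cite{masajada} prove exponential decay of entanglement in any dimension, and logarithmic growth of the number of channel uses needed per segment. Beyond qubits, their results concern deterministic one-way chains, and their decay bound depends on the dimension. Scheduling studies~\cite{koutsopoulos,yakar,mandilara} optimise the order of given swapping and purification steps. To our knowledge, the heralded fidelity of a general chain has not been determined in terms of its segments, even to first order.

Our contributions are as follows.
\begin{enumerate}
\item An \emph{additivity theorem} for the optimal end-to-end infidelity. It holds for all protocols and all segment states, with constants independent of dimension and chain length (Theorem~\ref{thm:main}).
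\item The \emph{exact optimum under bit-flip noise}, for any number of DOFs with arbitrary correlations between their errors (Theorem~\ref{thm:ppt}).
\item A \emph{protocol that improves on DAHR} under Werner noise and meets the general bound to first or second order (Corollary~\ref{cor:werner}).
\item A \emph{photon-resource lower bound} that assumes no particular purification method (Theorem~\ref{thm:resource}).
\end{enumerate}

\section{Preliminaries}

\subsection{The DAHR recursion}

A Werner pair of fidelity $F$ has visibility $(4F-1)/3$. Let $a$ and $b$ be the visibilities of the polarisation and spatial DOFs, whose fidelities are $F_P$ and $F_S$. For purification gates of reliability $p_g$ and readouts of reliability $\eta_m$, put $g=p_g^2$ and $e=(2\eta_m-1)^2$.

The purification round of DAHR is a bilateral \textsc{cnot} followed by a parity check on the spatial DOF. If both gates work, the acceptance operator on the input is $[1+e(ZZ)_P(ZZ)_S]/2$. The output correlators $ZZ$ and $XX$ correspond to the input operators $(ZZ)_P$ and $(XX)_P(XX)_S$. A gate failure leaves white noise. The round therefore succeeds with probability $(1+geab)/2$ and gives a Bell-diagonal pair with $\av{ZZ}=u$ and $\av{XX}=-\av{YY}=v$, where
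\begin{equation}
u=\frac{g(a+eb)}{1+geab},\qquad v=\frac{g(1+e)ab}{1+geab}.
\label{eq:uv}
\end{equation}
Its fidelity is $F_*=(1+u+2v)/4$.

A BDCZ swap depolarises with probability $1-p_1p_2$ and misreads each of its two bits with probability $1-\eta_{\rm BSA}$. Put $h=2\eta_{\rm BSA}-1$. DAHR twirls each pair to Werner form before swapping, which over $N$ segments gives~\cite{kjc}
\begin{equation}
F_N^{\rm DAHR}=\tfrac14+\tfrac34\Bigl(p_1p_2h\,\tfrac{2+h}{3}\Bigr)^{N-1}\Bigl(\tfrac{u+2v}{3}\Bigr)^{N}.
\label{eq:dahr}
\end{equation}
We take all reliabilities to exceed $1/2$.

\subsection{Heralded protocols and the two-segment step}
\label{sec:herald}

Consider nodes $0,\dots,N$. Segment $i$ joins nodes $i-1$ and $i$ and carries a finite-dimensional state $\rho_i$, independent of the other segments. This state may comprise any number of photon pairs and DOFs.

A \emph{heralded protocol} is an operation whose Kraus operators are products over the nodes and which, on success, leaves one qubit at each end. This includes every protocol of local operations and classical communication (LOCC) with postselection, whether its operations are ideal or noisy. Let $F$ be the fidelity of the output with a fixed Bell state, conditioned on success. We define
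\begin{equation}
\eps(\rho_1,\dots,\rho_N)=\inf\,(1-F),
\end{equation}
where the infimum is over all protocols with nonzero success probability. Preparing a product state shows that $\eps\le1/2$. For $N=1$ this is the familiar single-copy filtering problem~\cite{horodecki}.

Expanding discarded systems in a basis writes a protocol as a sum of \emph{branches}
\begin{equation}
K_0\otimes\bra{k_1}\otimes\cdots\otimes\bra{k_{N-1}}\otimes K_N ,
\label{eq:branch}
\end{equation}
where $K_0$ and $K_N$ map to qubits. The conditional fidelity is an average over branches, so it suffices to bound one branch. Conversely, local filters realise any branch up to a scalar. The following lemma is the main technical step.

\begin{lemma}[Joining two segments]
\label{lem:join}
Let $0\le\delta_i\le\eps(\rho_i)$ for $i=1,2$, and let $\eps=\eps(\rho_1,\rho_2)$.

\noindent(a) If $\delta_i=s_i/(1+4s_i)$ with $s_i\ge0$, then
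\[
\eps\ge\frac{s_1+s_2}{1+4(s_1+s_2)} .
\]
(b) $\eps\ge\delta_1+\delta_2-2\delta_1\delta_2-270(\delta_1+\delta_2)^3$.

\noindent(c) $1-2\eps\le(1-2\delta_1)\sqrt{1-\delta_2/3}$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:join}.
\end{proof}

\begin{remark}[Blocks]
\label{rem:blocks}
The lemma also joins two adjacent blocks of segments. Applying the bras of Eq.~\eqref{eq:branch} at the interior nodes of a block leaves a bipartite state on its end nodes. The least infidelity of that state is no smaller than that of the block.
\end{remark}

\section{System model and protocol}

\subsection{Noise models}

Theorem~\ref{thm:main} needs no assumption on the noise. We evaluate the optimum in two models. In the \emph{Werner model} of Ref.~\cite{kjc}, each segment carries a product of two Werner pairs with $F_P,F_S\ge1/2$. In the \emph{bit-flip model}, segment $i$ carries $m_i$ qubit pairs in the state
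\begin{equation}
\rho_i=\sum_{x\in\{0,1\}^{m_i}}\pi_i(x)\,\Phi_x .
\label{eq:bf}
\end{equation}
Here $\Phi_x$ projects onto $\ket{\Phi^+}$ in the positions where $x$ is $0$ and onto $\ket{\Psi^+}$ elsewhere. The distribution $\pi_i$ is arbitrary. The two-state noise of Hu \emph{et al.}~\cite{hu} is the case $m_i=2$ with independent bits.

\subsection{Per-segment workflow}
\label{sec:workflow}

In the Werner model we label the DOFs so that $F_S\ge F_P$. Each segment receives one hyperentangled pair, and the whole chain runs in one of two modes.
\begin{enumerate}
\item \emph{Check.} Run the DAHR parity check and omit the twirl. The correlators are those of Eq.~\eqref{eq:uv}.
\item \emph{Transfer.} Exchange the two DOFs of each photon and discard the spatial one. This always succeeds. Counting the exchange as one two-qubit gate per photon gives $u=v=gb$.
\end{enumerate}
The polarisation pairs are then swapped.

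These ingredients are known. Transfer between DOFs underlies Refs.~\cite{li,sheng}. Keeping the better of two pairs can beat purifying them~\cite{fayyaz}, and the effect of twirling in chains is studied in Ref.~\cite{davies}. What we add is the comparison with all other protocols.

A noisy swap multiplies the $ZZ$, $XX$ and $YY$ correlators by $p_1p_2h$, $p_1p_2h$ and $p_1p_2h^2$, respectively. Both modes therefore give
\begin{equation}
F_N=\tfrac14+\tfrac14(p_1p_2h)^{N-1}\bigl[u^N+(1+h^{N-1})v^N\bigr].
\label{eq:new}
\end{equation}
For $0<a,b<1$, Eq.~\eqref{eq:uv} has $u>v$. The triples $(u,v,v)$ and $(1,1,h)$ are then ordered alike. By Chebyshev's sum inequality and strict convexity of the $N$th power, check mode exceeds Eq.~\eqref{eq:dahr} for every $N\ge2$, at the same photon cost.

\section{Recursion and Resource Analysis}

\subsection{Optimal end-to-end fidelity}

\begin{theorem}[Segment errors add]
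\label{thm:main}
For any finite-dimensional segment states, put $\eps_i=\eps(\rho_i)$, $s=\sum_i\eps_i$ and $\eps=\eps(\rho_1,\dots,\rho_N)$. Then
\begin{gather}
\frac{s}{1+4s}\le\eps\le s,\label{eq:first}\\
\eps\ge s-2\sum_{i<j}\eps_i\eps_j-720\,s^3,\label{eq:second}\\
1-2\eps\le \exp(-s/6).\label{eq:decay}
\end{gather}
If every $\eps_i<1/4$, the lower bound in Eq.~\eqref{eq:first} also holds with $s$ replaced by $\sum_i\eps_i/(1-4\eps_i)$.
\end{theorem}

\begin{proof}
For the upper bound, purify each segment to an infidelity arbitrarily close to $\eps_i$, twirl and swap. The fidelity is at least the probability that no segment carries a Pauli error. This probability approaches $\prod_i(1-\eps_i)\ge1-s$.

For the lower bound in Eq.~\eqref{eq:first}, add one segment at a time using Lemma~\ref{lem:join}(a) and Remark~\ref{rem:blocks}. Both $s_i=\eps_i$ and, when $\eps_i<1/4$, $s_i=\eps_i/(1-4\eps_i)$ satisfy the hypothesis. Equation~\eqref{eq:decay} follows in the same way from part (c), because $1-2\eps_i$ and $\sqrt{1-\eps_i/3}$ are both at most $\exp(-\eps_i/6)$.

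For Eq.~\eqref{eq:second}, let $s_I$ be the sum of the $\eps_i$ over a block $I$, and let $M_I=s_I-2\sum_{i<j\in I}\eps_i\eps_j$. Say that $I$ has deficit $R_I\ge0$ if its least infidelity is at least $M_I-R_I$. For adjacent blocks $I$ and $J$, apply part (b) with $\delta_1=\max\{0,M_I-R_I\}\le s_I$ and the corresponding $\delta_2\le s_J$. Since $M_{I\cup J}=M_I+M_J-2s_Is_J$, the union has deficit $R_I+R_J+270(s_I+s_J)^3$.

A single segment has deficit $0$. In a longer chain, choose a segment such that the blocks to its left and right, possibly empty, each have sum at most $s/2$. Induction on the length and at most two joins give the deficit $2\cdot720(s/2)^3+540s^3=720s^3$.
\end{proof}

\begin{remark}[Deferred and nested purification]
Suppose some protocol delivers infidelity $\eps_0<1/4$. Then $s\le\eps_0/(1-4\eps_0)$. Purifying the same segment states separately and swapping therefore comes arbitrarily close to an infidelity of $\eps_0/(1-4\eps_0)$ or less. For a target fidelity of $0.99$, no joint processing of DOFs or segments removes more than $4\%$ of the error of the best purify-then-swap protocol. Such processing may still improve the success probability.
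\end{remark}

\subsection{Exact optimum under bit-flip noise}

Call $t\in[0,1]$ \emph{admissible} for $\rho$ if $t\rho\le\Delta\le\rho$ for some operator $\Delta$ with positive partial transpose (PPT). The largest admissible $t$ is the inverse of Regula's projective robustness, whose known consequence for distillation is the case $N=1$ below~\cite{regula}. The composition law we prove has the form of Birkhoff's contraction law for Hilbert's projective metric~\cite{reeb}.

\begin{theorem}[Exact chain fidelity]
\label{thm:ppt}
If $t_i$ is admissible for $\rho_i$, every heralded protocol satisfies
\begin{equation}
F\le\frac12+\frac12\prod_{i=1}^N\frac{1-t_i}{1+t_i}.
\label{eq:ppt}
\end{equation}
In the bit-flip model, $t_i=\min_x\pi_i(x)/\max_x\pi_i(x)$ is admissible and an LOCC protocol attains equality.
\end{theorem}

\begin{proof}
By continuity assume $t_i<1$. We can write $\rho_i=X_i+t_iY_i$ with $X_i,Y_i\ge0$ and $X_i+Y_i$ PPT. For $t_i>0$ take
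\[
X_i=\frac{\rho_i-\Delta_i}{1-t_i},\qquad Y_i=\frac{\Delta_i-t_i\rho_i}{t_i(1-t_i)} .
\]
For $t_i=0$ take $X_i=\rho_i$ and $Y_i=1-\rho_i$.

Let $Z\circ Z'=\bra{k_1}Z\otimes Z'\ket{k_1}$. If both factors are positive and one is PPT, then $Z\circ Z'$ is PPT. With $t=(t_1+t_2)/(1+t_1t_2)$, the operator
\begin{align*}
\Delta={}&t_1(X_1+Y_1)\circ X_2+t\,t_1t_2(X_1+Y_1)\circ Y_2\\
&+t_2(1-t\,t_1)\,X_1\circ(X_2+Y_2)
\end{align*}
is therefore PPT. Its coefficients on $X_1\circ X_2$, $Y_1\circ X_2$, $X_1\circ Y_2$ and $Y_1\circ Y_2$ are $(t,t_1,t_2,t\,t_1t_2)$. Those of $\rho_1\circ\rho_2$ are $(1,t_1,t_2,t_1t_2)$. Hence $t$ is admissible for $\rho_1\circ\rho_2$.

This rule multiplies the quantities $(1-t)/(1+t)$, and the end filters preserve admissibility. A two-qubit PPT operator has at most half its trace on a Bell state. An admissible $t$ for the output thus gives $tF\le1-F$, which proves Eq.~\eqref{eq:ppt}.

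For Eq.~\eqref{eq:bf}, take $\Delta_i=\min_x\pi_i(x)\sum_x\Phi_x$. This is separable, since an equal mixture of two Bell states is. Bilateral \textsc{cnot}s and local bit flips implement every invertible affine map of $x$. Use one that sends a most likely string to $00\cdots0$ and a different, least likely string to $10\cdots0$. Measure all pairs but the first and accept if all parities are even. The remaining pair has bit-flip noise and fidelity $1/(1+t_i)$. Swapping such pairs multiplies their values of $2F-1$.
\end{proof}

In the bit-flip model we therefore have $1-2\eps=\prod_i(1-2\eps_i)$ exactly. This shows that the coefficient $2$ in Eq.~\eqref{eq:second} cannot be lowered.

\subsection{Optimality under Werner noise}

Applying Theorem~\ref{thm:main} to the Werner model requires its single-segment optimum. For two identical Bell-diagonal pairs of rank at most three, that problem was solved in Ref.~\cite{rozpedek}. We need the following auxiliary statement. In this subsection all operations are ideal.

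\begin{lemma}[One Werner segment]
\label{lem:werner}
In the Werner model, $\eps_1=1-\max\{F_P,F_S,F_*\}$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:werner}.
\end{proof}

\begin{corollary}[Werner chains]
\label{cor:werner}
For $N$ identical segments let $s=N\eps_1$. The better mode of Sec.~\ref{sec:workflow} has infidelity at most $(1+4s)\eps$. If $F_*\ge F_S$, then
\begin{equation}
\eps=N\eps_1-N(N-1)\eps_1^2+O(s^3),
\label{eq:wsecond}
\end{equation}
and check mode is within $O(s^3)$ of the optimum. The implied constants are universal.
\end{corollary}

\begin{proof}
One of the modes attains $\eps_1$ on each segment, so its end-to-end infidelity is at most $s$. The first claim follows from Eq.~\eqref{eq:first}.

If $F_*\ge F_S$, then $4\eps_1=(1-u)+2(1-v)$. Equation~\eqref{eq:uv} gives
\[
1-u=\frac{(1-a)(1-b)}{1+ab}\le2(1-v)^2\le8\eps_1^2 ,
\]
so $1-v=2\eps_1+O(\eps_1^2)$. The infidelity $(3-u^N-2v^N)/4$ of check mode equals
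\[
s-\tfrac18N(N-1)\bigl[(1-u)^2+2(1-v)^2\bigr]+O(s^3).
\]
This is the right side of Eq.~\eqref{eq:wsecond}. Equation~\eqref{eq:second} is the matching lower bound.
\end{proof}

\begin{remark}[Comparison with DAHR]
For weak noise, $1-F_*\simeq[(1-F_P)+(1-F_S)]/3$. DAHR is therefore suboptimal already at first order when the polarisation error exceeds twice the spatial error. Otherwise it is optimal at first order, but its twirl costs $N(N-1)\eps_1^2/3$ at second order.
\end{remark}

\subsection{Photon-resource lower bound for all protocols}

\begin{theorem}[Photon requirement]
\label{thm:resource}
Let each photon pair carry independent Bell-diagonal DOFs of fidelities $F_j\in(1/2,1)$, and put $t=\prod_j(1-F_j)/F_j$.

\noindent(a) Heralding a fidelity $F\in(1/2,1)$ with $n$ pairs per segment requires
\begin{equation}
n\ge\frac{1}{\ln(1/t)}\,\ln\coth\!\Bigl(\frac{1}{2N}\ln\frac{1}{2F-1}\Bigr).
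\label{eq:n}
\end{equation}
Under bit-flip noise this condition is also sufficient.

\noindent(b) Suppose an LOCC protocol draws fresh pairs adaptively until it delivers an output, and does so with probability one. If its mean infidelity is $\bar\eps$, the expected number of pairs drawn per segment is at least $(1-\tfrac73\bar\eps)\ln N/\ln(1/t)$.
\end{theorem}

\begin{proof}
For one DOF, lower the weight of the target Bell state from $F_j$ to $1-F_j$. The result is PPT, so $(1-F_j)/F_j$ is admissible. Admissible values multiply under tensor products. Part (a) is then Theorem~\ref{thm:ppt} with $t_i=t^n$.

For (b), a complete record of outcomes is a branch acting on some numbers $n_i$ of pairs, with average $\bar n$. By Eq.~\eqref{eq:ppt} and convexity, its fidelity obeys
\[
2F-1\le\exp\Bigl(-2\sum_it^{n_i}\Bigr)\le\exp(-2Nt^{\bar n}).
\]
If $\bar n\le\ln N/\ln(1/t)$, the branch has infidelity at least $[1-\exp(-2)]/2>3/7$. Such branches have total probability at most $7\bar\eps/3$.
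\end{proof}

The logarithmic scaling agrees with Ref.~\cite{masajada}. Theorem~\ref{thm:resource} also allows two-way purification, nesting, restarts and postselection.

\section{Evaluation at the Operating Point}

All values here are substitutions into the formulas above, at the point $(F_P,F_S)=(0.85,0.95)$ used in Ref.~\cite{kjc}.

\paragraph*{End-to-end fidelity.}
Table~\ref{tab:values} compares Eqs.~\eqref{eq:dahr} and \eqref{eq:new}. Over eight segments the DAHR output is separable in both regimes, while transfer mode delivers an entangled pair with fewer photons. The last entry depends on counting the exchange as one gate. If it is compiled from three noisy \textsc{cnot}s, check mode is the better choice at $p_g=0.99$.

\begin{table}[h]
\caption{Fidelity for $N=8$ and $\eta_{\rm BSA}=p_1=p_2=0.99$. The expected number of pairs per segment is in parentheses.}
\label{tab:values}
\begin{tabular}{lcc}
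\toprule
 & $\eta_m=p_g=1$ & $\eta_m=p_g=0.99$\\
\midrule
DAHR~\cite{kjc} & $0.484$ $(1.15)$ & $0.457$ $(1.17)$\\
Check & $0.528$ $(1.15)$ & $0.495$ $(1.17)$\\
Transfer & $0.561$ $(1)$ & $0.515$ $(1)$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph*{Distance from the optimum.}
With ideal operations, $\eps_1=0.05$. For $N=2$, DAHR gives $0.859$ and transfer mode gives $0.903$. The refined form of Eq.~\eqref{eq:first} limits every protocol to $0.917$, and to $0.893$ for $N=3$. With one pair per segment, the longest chain that supports fidelity $0.9$ thus has exactly two segments. DAHR reaches one.

\paragraph*{Bit-flip noise.}
At the same two fidelities, $t=3/323$. The exact optimum over eight segments is $0.931$.

\section{Summary and Outlook}

We have shown that the least heralded infidelities of the segments of a chain add to first order, in every dimension and for every protocol. We also found the largest possible second-order gain. At high target fidelity, optimising the fidelity of a hyperentangled chain thus reduces to optimising its segments separately. In particular, deferring purification to the end nodes, as suggested in Ref.~\cite{kjc}, cannot improve the leading term.

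Three questions remain open. First, we do not know whether $1-2\eps\le\prod_i(1-2\eps_i)$ holds for all states. We have proved it up to $O(s^3)$ in general, and with equality for bit-flip noise. Second, the exact Werner optimum at finite $s$ is undetermined. When $F_S>F_*$, our bounds on it differ by up to $s^2/3+O(s^3)$. Third, the optimum studied here places no floor on the success probability, so the trade-off with rate needs a separate analysis.

\appendix

\section{Proof of the two-segment lemma}
\label{app:join}

\subsection{Reduction to two projectors}

We take the target to be the singlet $\ket{\Psi^-}$ on the output qubits $A$ and $C$, with projector $S$. Fix a branch $K_0\otimes\bra{k_1}\otimes K_2$. Purify $\rho_i$ to $\ket{\Omega_i}$ with an environment $E_i$, and define
\[
V_1=\bigl\{(K_0\otimes\bra{y})\ket{\Omega_1}\bigr\}\subseteq A\otimes E_1 ,
\]
where $y$ ranges over the middle node's share of $\rho_1$. Define $V_2\subseteq C\otimes E_2$ in the same way. The normalised output is purified by a unit vector $\xi\in V_1\otimes V_2$, and $F=\av{\xi|S|\xi}$.

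Every $\zeta\in V_1\otimes C$ has the form $(K_0\otimes K)\ket{\Omega_1}$ for some map $K$ to the qubit $C$. It is thus the purified output of a branch on $\rho_1$ alone, and it remains one after further filters. For every product operator $L$ on $AC$,
\begin{equation}
\|SL\zeta\|^2\le(1-\delta_1)\|L\zeta\|^2 .
\label{eq:hyp}
\end{equation}
The same holds on $A\otimes V_2$ with $\delta_2$.

Let $P_i$ project onto $V_i$, and expand its complement in the Pauli operators of the corresponding qubit:
\[
Q_i=1-P_i=1\otimes q_i+\sum_{\gamma=x,y,z}\sigma_\gamma\otimes q_{i\gamma}.
\]
The coefficients are Hermitian operators on $E_i$. With $L=1$, Eq.~\eqref{eq:hyp} says that $\|SP_iS\|=\|P_iSP_i\|\le1-\delta_i$. Since $SP_iS=S\otimes(1-q_i)$, we have $q_i\ge\delta_i$. Likewise $F\le\|SP_1P_2S\|$, which reads
\begin{equation}
1-F\ge\lambda_{\min}(q_1+q_2-W).
\label{eq:min}
\end{equation}
Here the operator $W\ge0$ on $E_1\otimes E_2$ is
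\begin{equation}
W=\bra{\Psi^-}Q_1Q_2\ket{\Psi^-}=q_1q_2-\sum_\gamma q_{1\gamma}q_{2\gamma}.
\label{eq:W}
\end{equation}
We have $Q_i\le1$ and $Q_i\le Q_i+\sum_\gamma\sigma_\gamma Q_i\sigma_\gamma=4q_i$. Hence
\begin{equation}
W\le q_1,\qquad W\le q_2,\qquad W\le4q_1q_2 .
\label{eq:three}
\end{equation}
The first two bounds give $1-F\ge\max\{\delta_1,\delta_2\}$. This proves (a) and (b) when a $\delta_i$ vanishes, so in those parts we assume $\delta_i>0$.

Since $W$ need not commute with $q_1$ and $q_2$, we cannot take the minimum of these bounds. We can take a harmonic mean. If $0\le W\le B_k$ with $B_k>0$, then $W^{1/2}B_k^{-1}W^{1/2}\le1$. Averaging with probabilities $\theta_k$ gives
\begin{equation}
W\le\Bigl(\sum_k\theta_kB_k^{-1}\Bigr)^{-1}.
\label{eq:harm}
\end{equation}
All our $B_k$ will be functions of the commuting operators $q_1$ and $q_2$. After Eq.~\eqref{eq:harm} is inserted in Eq.~\eqref{eq:min}, we may therefore treat $q_i$ as a number with $q_i\ge\delta_i$.

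\subsection{Part (a)}

Put $X=1-4q_1$ and $Y=1-4q_2$. Then $X\le\alpha=(1+4s_1)^{-1}$ and $Y\le\beta=(1+4s_2)^{-1}$. Let $w=\alpha/(\alpha+\beta)$, and give the bounds in Eq.~\eqref{eq:three} the weights $w^2$, $(1-w)^2$ and $2w(1-w)$. Equation~\eqref{eq:harm} becomes
\[
4W\le\frac{(1-X)(1-Y)}{1-H},\qquad H=w^2Y+(1-w)^2X .
\]
By Eq.~\eqref{eq:min}, $4F-3$ is at most the largest value of
\begin{multline*}
X+Y-1+\frac{(1-X)(1-Y)}{1-H}\\
=\frac{H-[wY-(1-w)X]^2}{1-H}\le\frac{H}{1-H}.
\end{multline*}
Now $H\le\alpha\beta/(\alpha+\beta)=[2+4(s_1+s_2)]^{-1}$. Thus $4F-3\le[1+4(s_1+s_2)]^{-1}$, which is (a).

\subsection{Part (b)}

We first use the filters in Eq.~\eqref{eq:hyp} to bound $q_{i\gamma}$. Dropping the index $i$, we claim that for all $\lambda>0$,
\begin{equation}
\pm q_\gamma\le b:=\lambda q+\frac{q-\delta+2q^2}{\lambda}.
\label{eq:b}
\end{equation}
By symmetry take $\gamma=z$. The identity $Q^2=Q$ gives
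\begin{equation}
\sum_\gamma q_\gamma^2=q-q^2,\qquad q_z=\{q,q_z\}+j,
\label{eq:proj}
\end{equation}
where $j=i[q_x,q_y]$. Let $J=(\sigma_z^A+\sigma_z^C)/2$. The product filter $L=\exp(\theta J/2)$ satisfies $SL=S$ and
\[
L^2=1+J\sinh\theta+J^2(\cosh\theta-1).
\]

For a unit vector $\chi\in E$, let $\omega=\ket{\Psi^-}\otimes\chi$ and $\zeta=P\omega$. Averages in this paragraph are taken in $\chi$. We have $\|\zeta\|^2=p:=1-\av q$ and $\|S\zeta\|\ge\av{\omega|\zeta}=p$. Since $J\omega=0$, we have $J\zeta=-JQ\omega$. This gives $\av{\zeta|J^2|\zeta}\le\av q$ and, with the Pauli commutation relations, $\av{\zeta|J|\zeta}=-\av j$. Equation~\eqref{eq:hyp} now yields
\[
2p-(1-\delta)\le\frac{p^2}{1-\delta}\le p-\av j\sinh\theta+\av q(\cosh\theta-1).
\]
Choose $\sinh\theta=\pm\lambda$, so that $\cosh\theta-1\le\lambda^2/2$. Then $\pm j\le(q-\delta)/\lambda+\lambda q/2$. Also
\[
\pm\{q,q_z\}\le\frac{2q^2}{\lambda}+\frac{\lambda q_z^2}{2}\le\frac{2q^2}{\lambda}+\frac{\lambda q}{2}.
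\]
Adding these two bounds proves Eq.~\eqref{eq:b}.

The two operators $(b_1\pm q_{1\gamma})\otimes(b_2\pm q_{2\gamma})$ are positive. Their sum shows that $-q_{1\gamma}q_{2\gamma}\le b_1b_2$, so Eq.~\eqref{eq:W} gives
\[
W\le B:=q_1q_2+3b_1b_2 .
\]

Let $d=\delta_1+\delta_2$. For $d>1/16$ the right side of (b) is negative, so assume $d\le1/16$. Set $\lambda^2=6d$. Apply Eq.~\eqref{eq:harm} to $B$, $4q_1q_2$, $q_1$ and $q_2$ with weights $\tfrac12-2d$, $2d$, $\tfrac14$ and $\tfrac14$. With $z=q_1+q_2$, the harmonic mean $\overline W$ satisfies
\[
\frac1{\overline W}\ge\frac{1-4d}{2B}+\frac{2d}{z^2}+\frac1z .
\]
If $z\ge2d$, the last two terms give $z-\overline W\ge2dz/(2d+z)\ge d$, which suffices.

Otherwise $D=z-d$ lies in $[0,d]$. Then $b_1+b_2\le(20d^2+D)/\lambda$, and
\begin{align*}
3b_1b_2&\le\frac{(20d^2+D)^2}{8d}\le100d^3+\frac D4,\\
q_1q_2&\le\delta_1\delta_2+Dz\le\delta_1\delta_2+\frac D8 .
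\end{align*}
Using $2/(1-4d)\le2+32d/3\le8/3$ and $\delta_1\delta_2\le d^2/4$, we obtain
\[
\overline W\le\frac{2B}{1-4d}\le2\delta_1\delta_2+\tfrac{808}{3}d^3+D .
\]
Hence $z-\overline W\ge d-2\delta_1\delta_2-270d^3$, which is (b).

\subsection{Part (c)}

Let $c=1-2\delta_1\ge0$. Take $\zeta\in V_1\otimes C$. Let its reduced operator on $AC$ have diagonal entries $r_{00},r_{01},r_{10},r_{11}$, and let $r$ be its $(01,10)$ entry. Then
\[
\av{\zeta|2S-1|\zeta}=-2\operatorname{Re}r-r_{00}-r_{11}.
\]
For any $\mu,\lambda>0$, a diagonal product filter multiplies the four diagonal entries by $\mu,\lambda^{-1},\lambda,\mu^{-1}$ and leaves $r$ unchanged. Equation~\eqref{eq:hyp} gives
\[
-2\operatorname{Re}r\le(1+c)\Bigl(\mu r_{00}+\frac{r_{11}}\mu\Bigr)+c\Bigl(\lambda r_{10}+\frac{r_{01}}\lambda\Bigr).
\]
Choose $\mu=(1+c\lambda)/(1+c)$ and use $(1+c)^2\le(1+c\lambda)(1+c/\lambda)$. Writing $\ell=(\lambda-\lambda^{-1})/2$, we find
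\begin{equation}
\av{\zeta|2S-1|\zeta}\le c\,\av{\zeta|\sqrt{1+\ell^2}+\ell\sigma_\gamma^C|\zeta}
\label{eq:ell}
\end{equation}
for $\gamma=z$ and all real $\ell$. Rotational invariance of $S$ gives the same inequality for $\gamma=x,y$.

By the spectral theorem, Eq.~\eqref{eq:ell} holds on $V_1\otimes C\otimes E_2$ with $\ell$ replaced by any Hermitian operator on $E_2$. Take $\ell=\kappa q_{2\gamma}$, evaluate on $\xi$, and average over the three axes. Put $\bar q=\av{\xi|q_2|\xi}\in[\delta_2,1]$. From $Q_2\xi=0$ we get $\sum_\gamma\av{\sigma^C_\gamma q_{2\gamma}}=-\bar q$. Equation~\eqref{eq:proj} gives $\sum_\gamma\av{q_{2\gamma}^2}\le\bar q$. Concavity of the square root then yields
\[
2F-1\le c\Bigl(\sqrt{1+\kappa^2\bar q/3}-\kappa\bar q/3\Bigr).
\]
For $\kappa=(1-\bar q/3)^{-1/2}$ the right side is $c\sqrt{1-\bar q/3}$. This proves (c).\qed

\section{One segment with two Werner pairs}
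\label{app:werner}

Label the DOFs so that $1/2\le F_1\le F_2$. Put $\alpha=(1-F_1)/(3F_1)$ and $\beta=(1-F_2)/(3F_2)$, so that $\beta\le\alpha\le1/3$. Keeping the second pair, or running the parity check, attains the ratio
\[
\frac{1-F}{F}=r:=\min\Bigl\{3\beta,\ \frac{\alpha+\beta+4\alpha\beta}{1+\alpha\beta}\Bigr\}.
\]
We show that no branch $K_0\otimes K_1$ gives a smaller ratio.

An input Pauli error $\sigma_\mu\otimes\sigma_\nu$ leads to the output error $\sigma_\lambda$ with amplitude proportional to $\tr[\sigma_\lambda K_1(\sigma_\mu\otimes\sigma_\nu)K_0^T]$. Up to a sign this equals
\[
C_{\mu\nu\lambda}=\bra\phi\sigma_\mu\otimes\sigma_\nu\otimes\sigma_\lambda\ket\psi,
\]
where $\ket\psi=\sum_kK_0^T\ket k\otimes\ket k$ and $\bra\phi=\sum_k\bra kK_1\otimes\bra k$. Let $x_T$ be the sum of $|C_{\mu\nu\lambda}|^2$ over the Pauli strings with support exactly $T\subseteq\{1,2,3\}$. Then $F=\Gamma_+/(\Gamma_++\Gamma_-)$, where
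\begin{align*}
\Gamma_+&=x_\emptyset+\alpha x_1+\beta x_2+\alpha\beta x_{12},\\
\Gamma_-&=x_3+\alpha x_{13}+\beta x_{23}+\alpha\beta x_{123}.
\end{align*}
We use three inequalities:
\begin{align}
x_{123}+3x_{13}+3x_{23}+9x_3&\ge x_{12}+3x_1+3x_2+9x_\emptyset,\label{eq:i1}\\
x_{12}+x_{13}+x_{23}&\ge3x_\emptyset,\label{eq:i2}\\
2x_{13}+x_{23}+4x_3&\ge3x_\emptyset.\label{eq:i3}
\end{align}

\paragraph{First inequality.}
On a qubit, $\sum_\gamma\sigma_\gamma Z\sigma_\gamma+3Z=2(\tr Z+Z)$ and $\sum_\gamma\sigma_\gamma Z\sigma_\gamma-Z=2(\tr Z-Z)$. Both maps become completely positive when composed with transposition, so any tensor product of them is positive. Apply the first to qubits 1 and 2 of $\ket\psi\bra\psi$ and the second to qubit 3. The expectation in $\ket\phi$ gives Eq.~\eqref{eq:i1}.

\paragraph{Second inequality.}
This is an instance of the Breuer--Hall construction~\cite{breuer}. Let $Z=\ket\psi\bra\phi$. The operator $Z'=Z+\sigma_y^{\otimes3}Z^T\sigma_y^{\otimes3}$ is twice the part of $Z$ with even Pauli weight. It has rank at most two, so $|\tr Z'|^2\le2\tr Z'^\dagger Z'$. This is Eq.~\eqref{eq:i2}.

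\paragraph{Third inequality.}
Put $\tau=C_{000}$, $l_k=C_{00k}$, $B_{ik}=C_{i0k}$ and $D_{jk}=C_{0jk}$, with $i,j,k\in\{x,y,z\}$. We claim that $G=B^TB-ll^T$ has the eigenvalue
\[
\mu=\tfrac13(2\tr B^TB+\tr D^TD)-\tau^2 .
\]
The equation $\det(G-\mu)=0$ is homogeneous and polynomial in the entries of $\ket\psi$ and $\bra\phi$. It is invariant under $\ket\psi\mapsto U\ket\psi$, $\bra\phi\mapsto\bra\phi U^{-1}$ for $U\in SL(2,\mathbb C)^{\otimes3}$, which acts on each Pauli index by a complex orthogonal matrix. The GHZ class is dense~\cite{dvc}, so it suffices to take $\ket\psi=\ket{000}+\ket{111}$.

With $f_{abc}=\av{\phi|abc}$, define $m_\pm=f_{001}\pm f_{110}$, $n_\pm=f_{101}\pm f_{010}$ and $k_\pm=f_{011}\pm f_{100}$. Then $l_x=m_+$, $l_y=im_-$ and
\[
B=\begin{pmatrix}n_+&in_-&-k_-\\ in_-&-n_+&ik_+\\ m_-&im_+&\tau\end{pmatrix}.
\]
The matrix $D$ is obtained by exchanging $n$ and $k$. Substitution gives $G_{xy}=0$ and
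\[
\mu=G_{xx}=G_{yy}=n_+^2-n_-^2-m_+^2+m_-^2 .
\]
Thus $G-\mu$ contains a zero $2\times2$ block and is singular, as claimed.

For general $\ket\psi$, let $\mu'$ and $\mu''$ be the other eigenvalues of $G$. The definition of $\mu$ becomes
\[
3\tau^2=\tr D^TD+2\,l^Tl+2\mu'+2\mu''-\mu .
\]
Weyl's inequality gives $|\mu|+|\mu'|+|\mu''|\le\|G\|_1\le x_{13}+x_3$. Taking absolute values proves Eq.~\eqref{eq:i3}. It also holds with qubits 1 and 2 exchanged.

\paragraph{Combination.}
Eliminate $x_{123}$ by Eq.~\eqref{eq:i1}. The resulting terms in $x_1$ and $x_2$ are nonnegative because $r\le3\beta\le3\alpha$. Dropping them leaves
\begin{align*}
\Gamma_--r\Gamma_+\ge{}&(1-9\alpha\beta)x_3+\alpha(1-3\beta)x_{13}\\
&+\beta(1-3\alpha)x_{23}+\alpha\beta(1-r)x_{12}\\
&-(r-9\alpha\beta)x_\emptyset .
\end{align*}
Use Eq.~\eqref{eq:i2} with weight $\nu=\min\{\alpha\beta(1-r),\beta(1-3\alpha)\}\ge0$. The remaining coefficients of $x_{13}$ and $x_{23}$ are $R=\alpha(1-3\beta)-\nu$ and $R'=\beta(1-3\alpha)-\nu$, with $R\ge R'\ge0$.

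If $R\ge2R'$, use Eq.~\eqref{eq:i3} with weight $R'$. Otherwise use it with weight $(2R-R')/3$, and its exchanged form with weight $(2R'-R)/3$. In both cases the total weight is at most $R'$. The coefficient of $x_3$ is large enough, since $4R'\le4\beta(1-3\alpha)\le1-9\alpha\beta$. It remains to check that
\[
3\nu+\min\{3R',R+R'\}\ge r-9\alpha\beta .
\]
If the minimum is $3R'$, this is $r\le3\beta$. Otherwise $R'>0$, so $\nu=\alpha\beta(1-r)$, and it is $r(1+\alpha\beta)\le\alpha+\beta+4\alpha\beta$. Both hold by the definition of $r$. Hence $\Gamma_-\ge r\Gamma_+$.\qed

\end{document}
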